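# Uniform rates for the log-concave maximum likelihood estimator: A short proof via local likelihood ratios

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Dümbgen and Rufibach on the uniform rate of convergence $(\log(n)/n)^{\beta/(2\beta+1)}$ of the log-concave maximum likelihood estimator on compact intervals. The key observation is that each linear piece of the estimated log-density contributes at most $30\log(n)/n$ to the Kullback–Leibler divergence between estimated and true density, with probability tending to one. This needs no smoothness assumption and follows from Markov's inequality for likelihood ratios. The uniform rate is then a consequence of concavity. As a by-product, we obtain a sharper bound for the distance between consecutive knots.

*Keywords:* adaptivity; gap problem; Kullback–Leibler divergence; likelihood ratio; shape constraints; supremum norm

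## 1. Introduction

The accuracy of a density estimator may be measured globally, for instance by Hellinger distance, or locally, by its largest error on an interval. For maximum likelihood estimators, global bounds are the more accessible ones, because the likelihood is itself a global quantity. Local bounds usually require perturbations of the estimator which are tailored to the region of interest.

For a log-concave density $f=\exp\varphi$ on the real line, the nonparametric maximum likelihood estimator (NPMLE) $\hat f_n=\exp\hat\varphi_n$ was studied by Walther (2002) and Pal *et al.* (2007). Its global rates are due to Doss and Wellner (2016) and Kim and Samworth (2016), and its pointwise limit theory to Balabdaoui *et al.* (2009). The basic result on uniform rates is Theorem 4.1 of Dümbgen and Rufibach (2009), restated as Theorem 3.1 below. Their proof refines a method of Dümbgen *et al.* (2004). It replaces $\varphi-\hat\varphi_n$ with piecewise linear "caricatures", constructed separately in three cases. These are controlled by a weighted maximal inequality, which rests on a Bernstein-type bound and a bracketing argument. Doss and Wellner (2019) obtained a partial analogue for the mode-constrained estimator. We are not aware of a proof along different lines.

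The present proof needs neither caricatures nor that maximal inequality. Between two consecutive knots of $\hat\varphi_n$, the error $\hat\varphi_n-\varphi$ is an affine function minus the fixed concave function $\varphi$. Hence it is convex and may itself serve as a perturbation. Moreover, it belongs to a two-parameter family, so a crude union bound controls its sum over the data. This bounds positive and negative errors at once, regardless of how far the linear piece extends into the tails.

Several ingredients have precedents. The global inequality
$$\int \hat f_n\log(\hat f_n/f)\,dx\le\int\log(\hat f_n/f)\,d\mathbb F_n,$$
with $\mathbb F_n$ the empirical distribution function, was used by Kim *et al.* (2018), who deduce it from Remark 2.3 of Dümbgen *et al.* (2011). We localize it to intervals between knots. Applying Markov's inequality to a finite net of likelihood ratios is classical; see Barron and Cover (1991) and Wong and Shen (1995). Viewing $\hat\varphi_n$ locally as a parametric fit was suggested in Section 5 of Dümbgen and Rufibach (2009). Ryter and Dümbgen (2024) use moment relations between knots to study the tails, with consistency on compact intervals as an input. The resulting divergence bound, Theorem 2.1, and its use for uniform rates appear to be new.

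Section 2 contains the divergence bound, and Section 3 the uniform rates and the by-product on knots. Section 4 comments on the scope of the method. All proofs are in the Appendix. From the literature they take only the existence and shape of the NPMLE and the exponential decay of log-concave densities.

## 2. The estimator and a local divergence bound

Let $Y_1,\ldots,Y_n$ be independent with distribution function $F$ and density $f=\exp\varphi$, where $\varphi:\mathbb R\to[-\infty,\infty)$ is concave. We denote the order statistics by $X_1<\cdots<X_n$ and put
$$I_n:=[X_1,X_n],\qquad \rho_n:=\log(n)/n .$$
Almost surely, $I_n$ lies in the interior of $\{f>0\}$, so $\varphi$ is finite and continuous on $I_n$. The NPMLE $\hat\varphi_n$ maximizes
$$\Psi_n(\psi):=\int\psi\,d\mathbb F_n-\int e^{\psi(x)}\,dx$$
among all concave functions $\psi$.

*Shape of the estimator.* For $n\ge2$, there is a unique maximizer. It is finite and linear on each interval $[X_j,X_{j+1}]$ and equals $-\infty$ outside $I_n$ (Walther (2002), Pal *et al.* (2007)). Comparing $\hat\varphi_n$ with $\hat\varphi_n+c$, $c\in\mathbb R$, shows that $\hat f_n=\exp\hat\varphi_n$ is a probability density, and we write $\hat F_n$ for its distribution function. Comparing it with $\varphi$ then gives
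$$\sum_{i=1}^n\hat\varphi_n(X_i)\ \ge\ \sum_{i=1}^n\varphi(X_i). \tag{1}$$
The *knots* are $X_1$, $X_n$ and those observations at which the slope of $\hat\varphi_n$ strictly decreases.

*Divergence between knots.* Let
$$g_n:=\hat\varphi_n-\varphi\quad\text{on } I_n,\qquad \kappa(y):=ye^y-e^y+1 .$$
Then
$$\int_a^b\kappa(g_n)\,dF=\int_a^b\bigl(\hat f_n\log(\hat f_n/f)-\hat f_n+f\bigr)\,dx$$
is the Kullback–Leibler divergence of the two densities restricted to $[a,b]\subset I_n$. Since $\kappa(y)=\int_0^y se^s\,ds$,
$$\kappa(y)\ \ge\ \min(y^2,1)/6\qquad\text{for all } y\in\mathbb R. \tag{2}$$

**Theorem 2.1.** *For any log-concave density $f$, with probability tending to one, the following two statements hold simultaneously for all knots $a<b$.*

*(a) If $a$ and $b$ are consecutive knots, then*
$$\int_a^b\kappa(g_n)\,dF\le30\rho_n .$$

*(b) Whether or not they are consecutive, there is a point $\xi\in[a,b]$ with*
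$$\kappa(g_n(\xi))\,\bigl(F(b)-F(a)\bigr)\le30\rho_n .$$

Part (a) will be used where knots are sparse, and part (b) where they are dense.

## 3. Uniform consistency

Let $T=[A,B]$, $A<B$, be a compact subinterval of the interior of $\{f>0\}$, and let $f_o:=\min_Tf>0$. For $\beta\in[1,2]$ and $L>0$, the notation $\varphi\in\mathcal H^{\beta,L}(T)$ means that for all $x,y\in T$,
$$|\varphi(x)-\varphi(y)|\le L|x-y|\quad(\beta=1),\qquad |\varphi'(x)-\varphi'(y)|\le L|x-y|^{\beta-1}\quad(\beta>1).$$

*Rates for $\hat\varphi_n$.* Here is the theorem of Dümbgen and Rufibach (2009), with an explicit constant.

**Theorem 3.1.** *Let $\varphi\in\mathcal H^{\beta,L}(T)$, and define*
$$\delta_n:=\rho_n^{1/(2\beta+1)},\qquad \epsilon_n:=\rho_n^{\beta/(2\beta+1)},\qquad K:=(540/f_o)^{1/2}+9L .$$
*With probability tending to one,*
$$\max_{t\in T}\,(\hat\varphi_n-\varphi)(t)\le3K\epsilon_n
\qquad\text{and}\qquad
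\max_{t\in[A+\delta_n,B-\delta_n]}(\varphi-\hat\varphi_n)(t)\le K\epsilon_n .$$
*In particular, both maxima are at most of order $O_{\mathrm p}(\rho_n^{\beta/(2\beta+1)})$.*

As in the original, no smoothness is assumed outside $T$, and the first bound includes the end-points of $T$. Since $\hat f_n-f=f\,(e^{g_n}-1)$, the same rates hold for the densities.

*The gap problem.* Theorem 2.1 also limits the length of the linear pieces.

**Corollary 3.2.** *Suppose that $x\mapsto\varphi(x)+cx^2$ is concave on $T$ for some $c>0$. Then the longest open subinterval of $T$ without knots has length $O_{\mathrm p}(\rho_n^{1/5})$.*

Under the same curvature condition and $\varphi\in\mathcal H^{\beta,L}(T)$, Theorem 4.3 of Dümbgen and Rufibach (2009) gives the rate $\rho_n^{\beta/(4\beta+2)}$. Thus their rate for $\beta=2$ holds without any smoothness assumption.

## 4. Outlook

Theorem 2.1 covers all knots, including those in the tails, so it may be useful on intervals which grow with $n$. We have made no attempt to optimize constants. The factor $\log n$ comes from a union bound and from crude bounds at the knots. The argument therefore does not yield the pointwise rates without logarithm of Balabdaoui *et al.* (2009).

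## Appendix: Auxiliary results and proofs

### A.1. Proof of the divergence bound

We need three lemmas. The first is a first-order condition for $\hat\varphi_n$, a variant of Theorem 2.2 and Lemma A.4 of Dümbgen and Rufibach (2009). We write $y_+:=\max(y,0)$.

**Lemma A.1.** *For knots $a<b$ and any convex function $h:[a,b]\to\mathbb R$,*
$$\int_a^bh\,d\hat F_n\ \le\ \int_{(a,b)}h\,d\mathbb F_n+\frac{h(a)_++h(b)_+}{n}.$$

The second lemma is a very rough a priori bound. Arguments of a similar kind appear in Pal *et al.* (2007) and Cule and Samworth (2010).

**Lemma A.2.** *With probability tending to one, $-n^2\le g_n\le10\log n$ on $I_n$.*

For observations $a<b$, let $\mathcal G_n(a,b)$ consist of all functions on $[a,b]$ of the form $h=\ell$ or $h=\ell-\varphi$, where $\ell$ is affine and $|h(a)|,|h(b)|\le n^2$. All these functions are convex.

**Lemma A.3.** *With probability tending to one, for all observations $a<b$ and all $h\in\mathcal G_n(a,b)$,*
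$$\int_{(a,b)}h\,d\mathbb F_n\ \le\ \int_a^b(e^h-1)\,dF+10\rho_n .$$

We first deduce the theorem and then verify the lemmas.

**Proof of Theorem 2.1.** Let $n\ge4$, so that $10\log n\le n^2$, and suppose that the conclusions of Lemmas A.2 and A.3 hold. Let $a<b$ be knots, and let $h\in\mathcal G_n(a,b)$ with $h\le10\log n$. Since $d\hat F_n=e^{g_n}dF$ on $I_n$, Lemmas A.1 and A.3 give
$$\int_a^b\bigl(he^{g_n}-e^h+1\bigr)\,dF\ \le\ 20\rho_n+10\rho_n . \tag{A.1}$$

If $a$ and $b$ are consecutive knots, then $\hat\varphi_n$ is affine on $[a,b]$. By Lemma A.2 we may take $h=g_n$ in (A.1), and this is assertion (a).

For arbitrary knots $a<b$, the mean value theorem provides a point $\xi\in[a,b]$ with
$$\int_a^be^{g_n}\,dF=e^{g_n(\xi)}\bigl(F(b)-F(a)\bigr).$$
By Lemma A.2 we may take the constant function $h\equiv g_n(\xi)$ in (A.1), and this is assertion (b). $\square$

**Proof of Lemma A.1.** Let $\Delta:I_n\to\mathbb R$ be linear on each $[X_j,X_{j+1}]$ with
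$$\Delta(X_j):=\begin{cases}h(X_j)&\text{if } a<X_j<b,\\ h(X_j)_+&\text{if } X_j\in\{a,b\},\\ 0&\text{otherwise.}\end{cases}$$
By convexity, $\Delta\ge h$ on $[a,b]$, while $\Delta\ge0$ elsewhere. Raising the two end values of a convex function preserves convexity, so $\Delta$ is convex on $[a,b]$. It is also convex on $[X_1,a]$ and on $[b,X_n]$. Thus its slope can decrease only at the knots $a$ and $b$, and $\hat\varphi_n-t\Delta$ is concave for small $t>0$.

Consequently, the right derivative of $t\mapsto\Psi_n(\hat\varphi_n-t\Delta)$ at zero, which equals $\int\Delta\,d\hat F_n-\int\Delta\,d\mathbb F_n$, is non-positive. Hence
$$\int_a^bh\,d\hat F_n\le\int\Delta\,d\hat F_n\le\int\Delta\,d\mathbb F_n=\int_{(a,b)}h\,d\mathbb F_n+\frac{h(a)_++h(b)_+}{n}. \qquad\square$$

**Proof of Lemma A.2.** Any log-concave density satisfies $\varphi(x)\le c_1-c_2|x|$ for some $c_1\in\mathbb R$ and $c_2>0$; see, for instance, Cule and Samworth (2010). Hence $\mathbb E f(Y_1)^{-1/2}=\int f^{1/2}\,dx<\infty$, and Markov's inequality gives
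$$\mathbb P\Bigl(\min_if(Y_i)<n^{-3}\Bigr)=O(n\cdot n^{-3/2}).$$
So we may assume that $\varphi\ge-3\log n$ at all observations and, by concavity, on $I_n$. We may also assume that $X_n-X_1\ge2/n$.

Let $\psi:=\hat\varphi_n+3\log n$. Its maximum $M=\psi(x_o)$ and its minimum over $I_n$ are attained at observations. By (1), $\sum_i\psi(X_i)\ge0$, whence $M\ge0$ and $\psi\ge-(n-1)M$ on $I_n$. For $x\in I_n$, concavity yields
$$\psi\Bigl(x_o+\frac{x-x_o}{2n}\Bigr)\ge\Bigl(1-\frac1{2n}\Bigr)M-\frac{n-1}{2n}M=\frac M2 .$$
Thus $\psi\ge M/2$ on an interval of length at least $n^{-2}$, so that
$$n^3=\int e^\psi\,dx\ge n^{-2}e^{M/2},$$
that is, $M\le10\log n$. On $I_n$ we conclude that $g_n\le\psi\le10\log n$ and, for large $n$,
$$g_n\ge-(n-1)M-3\log n-c_1\ge-n^2 . \qquad\square$$

**Proof of Lemma A.3.** A function in $\mathcal G_n(a,b)$ is determined by its type, $\ell$ or $\ell-\varphi$, and by its values at $a$ and $b$. Fix indices $i\ne j$, a type and two values in the grid $n^{-1}\mathbb Z\cap[-n^2,n^2]$. Condition on $Y_i=a$ and $Y_j=b$, where $a<b$. Then $h$ is a fixed function, and
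$$y:=\int_a^b(e^h-1)\,dF\ge-1 .$$
The other $n-2$ observations are still independent with distribution function $F$, so
$$\mathbb E\Bigl[\exp\Bigl(n\int_{(a,b)}h\,d\mathbb F_n\Bigr)\Bigm|Y_i,Y_j\Bigr]=(1+y)^{n-2}\le e^{ny+2}.$$
By Markov's inequality,
$$\int_{(a,b)}h\,d\mathbb F_n\le\int_a^b(e^h-1)\,dF+9\rho_n \tag{A.2}$$
fails with conditional probability at most $e^2n^{-9}$. There are $O(n^8)$ choices of indices, type and grid values. Hence (A.2) holds for all of them with probability $1-O(n^{-1})$.

For arbitrary $h\in\mathcal G_n(a,b)$, round $h(a)$ and $h(b)$ down to the grid, keeping the type. The resulting function $\tilde h$ differs from $h$ by an affine function, so $\tilde h\le h\le\tilde h+1/n$ on $[a,b]$. Now (A.2) for $\tilde h$ implies the assertion for $h$, because $1/n\le\rho_n$ for $n\ge3$. $\square$

### A.2. Proof of the uniform rates

Theorem 2.1 supplies a point with small error in every interval of length $\delta_n$, and concavity fills in the rest. The second step is the idea behind Lemma A.3 of Dümbgen and Rufibach (2009), which they attribute to Dümbgen (1998).

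**Proof of Theorem 3.1.** With probability tending to one, $T\subset I_n$ and the conclusions of Theorem 2.1 hold. We work on this event. Let $C:=(540/f_o)^{1/2}$, and let $n$ be so large that $C\epsilon_n<1$ and $6\delta_n\le B-A$. Note that $\epsilon_n=\delta_n^\beta$ and $\rho_n/\delta_n=\epsilon_n^2$.

**Step 1:** *Every closed interval $J\subset T$ of length $\delta_n$ contains a point $\xi$ with $|g_n(\xi)|\le C\epsilon_n$.*

Divide $J$ into three closed intervals of equal length. If both outer thirds contain a knot, we apply Theorem 2.1(b) to these two knots, whose distance is at least $\delta_n/3$. Otherwise, one of the thirds lies between two consecutive knots. We then apply Theorem 2.1(a) and let $\xi$ minimize $\kappa(g_n)\ge0$ over that third. In either case, $\xi\in J$ and
$$\kappa(g_n(\xi))\,f_o\delta_n/3\le30\rho_n .$$
By (2), $\min(g_n(\xi)^2,1)\le C^2\epsilon_n^2<1$, which proves the claim.

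**Step 2:** *Interpolation and extrapolation.*

Fix $t\in T$. Let $\ell(x):=\varphi(t)$ if $\beta=1$, and $\ell(x):=\varphi(t)+\varphi'(t)(x-t)$ if $\beta>1$. Then $|\varphi(x)-\ell(x)|\le L|x-t|^\beta$ for $x\in T$. The function $\psi:=\hat\varphi_n-\ell$ is concave with $\psi(t)=g_n(t)$, and
$$|\psi-g_n|\le9L\epsilon_n\qquad\text{on } T\cap[t-3\delta_n,t+3\delta_n].$$
By Step 1, every closed interval of length $\delta_n$ within this set contains a point at which $|\psi|\le K\epsilon_n$.

If $t\in[A+\delta_n,B-\delta_n]$, choose such points $x\in[t-\delta_n,t]$ and $y\in[t,t+\delta_n]$. By concavity,
$$g_n(t)=\psi(t)\ge\min(\psi(x),\psi(y))\ge-K\epsilon_n .$$

For arbitrary $t\in T$, one of the intervals $[t,t+3\delta_n]$ and $[t-3\delta_n,t]$ lies in $T$. By symmetry, assume that it is the first, and choose such points $x\in[t,t+\delta_n]$ and $y\in[t+2\delta_n,t+3\delta_n]$. Then $0\le x-t\le y-x$, and concavity gives
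$$g_n(t)=\psi(t)\le\psi(x)+\frac{x-t}{y-x}\bigl(\psi(x)-\psi(y)\bigr)\le3K\epsilon_n . \qquad\square$$

### A.3. Proof for the gap problem

**Proof of Corollary 3.2.** We work again on the event that $T\subset I_n$ and the conclusions of Theorem 2.1 hold. Suppose that $(u,u+3s)\subset T$ contains no knot. Then $\hat\varphi_n$ is affine on $[u,u+3s]$, so
$$g_n(x)-2g_n(x+s)+g_n(x+2s)\ge2cs^2\qquad\text{for } x\in[u,u+s].$$
For each such $x$, one of these three values of $g_n$ has modulus at least $cs^2/2$. Theorem 2.1(a) and (2) now give
$$30\rho_n\ \ge\ f_o\int_u^{u+s}\sum_{k=0}^2\kappa\bigl(g_n(x+ks)\bigr)\,dx\ \ge\ f_o\,s\min(c^2s^4/4,1)/6 ,$$
whence $s=O(\rho_n^{1/5})$, uniformly in $u$. $\square$
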